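# Bethe Vectors of the Homogeneous Heisenberg Chain and Arithmetic of the Bethe Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the periodic spin‑½ Heisenberg chain of length $n$, every eigenstate with $\ell\le n/1000$ Bethe roots has pairwise distinct roots. This proves the completeness conjecture of Hao, Nepomechie and Sommese up to a fixed positive density. The proof uses heights and Galois conjugation. By a $p$-adic argument we also show that ordinary Bethe vectors form a base, for all $\ell$, in explicit families of twisted and anisotropic homogeneous chains.

## Introduction

The Bethe ansatz attaches an eigenvector of an integrable spin chain to a solution of a system of algebraic equations. The coordinates of the solution are called the Bethe roots, and in the usual form of the method they must be pairwise distinct. The completeness problem asks whether such solutions account for the whole spectrum. It goes back to Bethe's paper on the periodic Heisenberg chain [B].

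Tarasov and Varchenko [TV] solved this problem for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$ chains with generic parameters. For other generic results see [LS], [BDS]. The Heisenberg chain itself is not generic: its inhomogeneities coincide and its twist is trivial.

For this chain Mukhin, Tarasov and Varchenko [MTV] replaced the Bethe ansatz equations by a discrete Wronskian equation for a pair of polynomials, and proved that its solutions label the spectrum. For extensions see [T], [CLV], [GJ]. The Bethe roots are the zeros of one of the two polynomials. These results leave open whether the zeros are simple.

Simplicity of the zeros is the Pauli principle for the Bethe roots. It holds for the repulsive Bose gas [IK] and fails for chains of higher spin [AV], [HNS2]. For spin ½, Hao, Nepomechie and Sommese [HNS1] conjectured a formula for the number of solutions with distinct roots and checked it numerically for $n\le14$. In view of [MTV], their formula amounts to the Pauli principle. The sector with two roots was analysed in [B], [EKS]. We know of no earlier proof for a given $\ell\ge3$ and infinitely many $n$.

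In this paper we prove the Pauli principle and the formula of [HNS1] for all $n$ and all $\ell\le n/1000$. The result covers every eigenstate in these sectors, including those with complex or singular roots, and does not use the string hypothesis. We do not reach the full conjecture: the range $n/1000<\ell\le n/2$ remains open.

Bethe roots do collide for suitable twists of modulus one, already when $\ell=2$. So the proof has to use the particular value of the twist, and we use it arithmetically. All Galois conjugates of a solution are again solutions. We show that the Bethe roots have small height. Hence a given root can be moved by a conjugation to a position where an estimate forbids it to be multiple. Playing small height against an extra equation is familiar from the theory of unlikely intersections [BMZ]. The estimate is a quantitative form of the inversion relation [S], and it rests on the standard fusion identities [KLWZ], [PS].

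Our second result has no restriction on $\ell$. Modulo a prime dividing $2\Delta$, the XXZ chain becomes a system of free fermions, and Hensel's lemma lifts the free fermion base to a base of Bethe vectors. This applies, for example, to the Heisenberg chain of any odd length with twist $e^{2\pi i/3}$, and to the periodic chain with $\Delta=3/2$ of any length prime to $6$.

In Section 1 we state the results for the periodic Heisenberg chain and reduce completeness to the Pauli principle. Section 2 contains the estimate. In Section 3 we bound the heights and prove the Pauli principle. Twisted and anisotropic chains are treated in Section 4.

## 1. Bases of Bethe vectors in the periodic Heisenberg chain

Let $e,f,h$ be the generators of $\mathfrak{sl}_2$ acting in $\mathbb C^2$, with $h=\operatorname{diag}(\frac12,-\frac12)$. Set $V=(\mathbb C^2)^{\otimes n}$, and let $v\in V$ be the tensor product of the highest vectors. A subscript $m$ indicates the action in the $m$-th factor. Let $V_{[\ell]}$ be the span of the vectors $f_{m_1}\cdots f_{m_\ell}v$, $m_1<\dots<m_\ell$, and let $\operatorname{Sing}V_{[\ell]}$ be its subspace of singular vectors. The transfer-matrix with twist $\kappa$ is

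$$\mathcal T(u)=\operatorname{tr}\left[\begin{pmatrix}1&0\\0&\kappa\end{pmatrix}\begin{pmatrix}u+h_1&f_1\\ e_1&u-h_1\end{pmatrix}\cdots\begin{pmatrix}u+h_n&f_n\\ e_n&u-h_n\end{pmatrix}\right].$$

The Bethe ansatz equations are

$$(t_a+\tfrac12)^n\prod_{b\ne a}(t_a-t_b-1)=\kappa\,(t_a-\tfrac12)^n\prod_{b\ne a}(t_a-t_b+1),\qquad a=1,\dots,\ell. \tag{1.1}$$

As in [TV], a solution is *offdiagonal* if its coordinates are distinct. It is *admissible* if $t_a\ne\pm\frac12$ and $t_a-t_b\ne1$ for all $a,b$. It is *nondegenerate* if the Jacobian of (1.1) does not vanish at it. Let $\mathfrak C$ be the set of admissible offdiagonal solutions up to permutations. The Bethe vector of $t\in\mathfrak C$ is

$$w(t)=\sum_{m_1<\dots<m_\ell}\ \sum_{\sigma\in S_\ell}\ \prod_{a<b}\frac{t_{\sigma a}-t_{\sigma b}+1}{t_{\sigma a}-t_{\sigma b}}\ \prod_a(t_{\sigma a}+\tfrac12)^{m_a-1}(t_{\sigma a}-\tfrac12)^{n-m_a}\ f_{m_1}\cdots f_{m_\ell}v. \tag{1.2}$$

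Set $Q(u)=\prod_a(u-t_a)$ and define $\tau(u)$ by

$$\tau(u)Q(u)=(u+\tfrac12)^nQ(u-1)+\kappa\,(u-\tfrac12)^nQ(u+1). \tag{1.3}$$

Then $\mathcal T(u)w(t)=\tau(u)w(t)$, and $w(t)\in\operatorname{Sing}V_{[\ell]}$ if $\kappa=1$. See [TV, Theorem 1.1, Lemmas 1.12 and 2.1].

In Sections 1–3 we assume that $\kappa=1$ and $1\le\ell\le n/2$, unless stated otherwise. Set $y_a=(t_a+\frac12)/(t_a-\frac12)$.

Some eigenvectors correspond to solutions containing the pair $\pm\frac12$. Following [NW], [HNS1], call an offdiagonal solution *physical singular* if, after renumbering:

- $t_1=\frac12$ and $t_2=-\frac12$;
- no other pair of coordinates differs by $1$;
- $\prod_{a\ge3}y_a^n=(-1)^n$.

Let $\mathfrak S$ be the set of such solutions up to permutations.

Call a monic polynomial $Q$ of degree $\ell$ a *Baxter polynomial* if there is a polynomial $P$ such that

$$P(u+\tfrac12)Q(u-\tfrac12)-P(u-\tfrac12)Q(u+\tfrac12)=u^n. \tag{1.4}$$

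Then $\deg P=n-\ell+1$, and (1.3) holds with $\tau(u)=P(u+1)Q(u-1)-P(u-1)Q(u+1)$.

**(1.1) Theorem** [MTV]. *There are exactly $\binom n\ell-\binom n{\ell-1}$ Baxter polynomials of degree $\ell$. For each of them, $\mathcal T(u)$ has an eigenvector $v_Q\in\operatorname{Sing}V_{[\ell]}$ with eigenvalue $\tau(u)$, unique up to a factor. The vectors $v_Q$ form a base in $\operatorname{Sing}V_{[\ell]}$.*

Our main results are the next two theorems.

**(1.2) Theorem.** *Let $n\ge1000\,\ell$. Then all roots of every Baxter polynomial of degree $\ell$ are simple.*

**(1.3) Theorem.** *Let $n\ge1000\,\ell$. Then*

a) *All admissible offdiagonal solutions to system (1.1) are nondegenerate, and their Bethe vectors are nonzero.*

b) $\#\mathfrak C+\#\mathfrak S=\binom n\ell-\binom n{\ell-1}$.

c) *The Bethe vectors $w(t)$, $t\in\mathfrak C$, together with the eigenvectors $v_Q$ attached to the elements of $\mathfrak S$, form a base in $\operatorname{Sing}V_{[\ell]}$.*

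Claim b) is the formula conjectured in [HNS1].

*Remark.* Let $t^2=(1-n)/4$, $y=(t+\frac12)/(t-\frac12)$ and $\kappa=-y^n$. Then $|\kappa|=1$, and $Q(u)=(u-t)^2$ satisfies (1.3) with a polynomial $\tau$. Thus double roots occur for every $n\ge2$ if the twist is allowed to vary on the unit circle.

The plan is as follows. At a multiple root, a certain logarithmic derivative built from $Q$ must be of order $n$ (Lemma 1.4). In a region near the imaginary axis this derivative is at most $181\ell$, unless $Q$ is exponentially small at a neighbouring point (Lemma 2.2). Finally, every root has a Galois conjugate to which this estimate applies (Lemma 3.2).

Set
$$\Phi_k(u)=\frac{Q(u-k/2)}{Q(u+k/2)},\qquad k=1,2,3.$$
In terms of $\varphi=P/Q$, equation (1.4) reads

$$\varphi(u+\tfrac12)-\varphi(u-\tfrac12)=r(u),\qquad r(u)=\frac{u^n}{Q(u+\frac12)Q(u-\frac12)}. \tag{1.5}$$

**(1.4) Lemma.** *Let $Q$ be a Baxter polynomial.*

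a) *If $Q(t)=Q(t-1)=0$, then $t=\frac12$.*

b) *The points $\frac12$ and $-\frac12$ have the same multiplicity $m\ge0$ as roots of $Q$.*

c) *If $t\ne\pm\frac12$ is a multiple root, then $\Phi_2'(t)/\Phi_2(t)=n/(t^2-\frac14)$.*

d) *If $m\ge2$, then $\Phi_1'(0)/\Phi_1(0)+\Phi_3'(0)/\Phi_3(0)=-2n$.*

*Proof.* Claim a) is (1.4) at $u=t-\frac12$.

Equation (1.4) at $u=\pm1$ shows that $Q(\pm\frac12)=0$ implies $P(\pm\frac12)\ne0$. Hence (1.4) at $u=0$ shows that $Q$ vanishes at both points $\pm\frac12$ or at neither. In the first case the two products in (1.4) vanish at $u=0$ to orders equal to the two multiplicities. These orders are less than $n$, so they coincide. This is claim b).

Let $t\ne\pm\frac12$ be a multiple root. By a), $Q(t\pm1)\ne0$. By (1.3),
$$\Bigl(\frac{u+\frac12}{u-\frac12}\Bigr)^n\Phi_2(u)=-1+O\bigl((u-t)^2\bigr).$$
The logarithmic derivative at $u=t$ gives c).

Let $m\ge2$. By a), $Q(\pm\frac32)\ne0$, so the function
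$$r(u+1)+r(u)+r(u-1)=\varphi(u+\tfrac32)-\varphi(u-\tfrac32)$$
is regular at $u=0$. So is $r(u)$, since $n\ge2m$. The function $r(u-1)$ has a pole of order $m$ there. Therefore
$$\Bigl(\frac{u+1}{u-1}\Bigr)^n\Phi_1(u)\Phi_3(u)=\frac{r(u+1)}{r(u-1)}=-1+O(u^2),$$
which gives d). $\square$

The next two lemmas are essentially known, cf. [PS], [MTV], [GJ].

**(1.5) Lemma.** *Taking roots is a bijection from the set of Baxter polynomials with simple roots onto $\mathfrak C\cup\mathfrak S$.*

*Proof.* By Lemma 1.4 it suffices to consider monic polynomials $Q$ with simple roots of two kinds. Either no root equals $\pm\frac12$ and no two roots differ by $1$, or both $\pm\frac12$ are roots and they form the only pair differing by $1$. Such a $Q$ is a Baxter polynomial if and only if (1.5) has a solution
$$\varphi(u)=\sum_a\frac{c_a}{u-t_a}+\text{a polynomial}.$$
Every polynomial is the difference derivative of a polynomial, so only the poles impose conditions.

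For a root $t_a\ne\pm\frac12$, the condition is that the residues of $r$ at $t_a-\frac12$ and $t_a+\frac12$ are opposite. This is the $a$-th equation (1.1).

Suppose that $Q=(u^2-\frac14)\tilde Q$. Then $r$ is regular at $0$, so the coefficients $c_a$ at $\pm\frac12$ must be equal. The remaining condition is that the residues of $r$ at $1$ and $-1$ are opposite:
$$\frac{\tilde Q(-\frac12)\tilde Q(-\frac32)}{\tilde Q(\frac12)\tilde Q(\frac32)}=(-1)^n.$$
The product of equations (1.1) over the roots of $\tilde Q$ shows that the left hand side equals $\prod_{a\ge3}y_a^n$. $\square$

**(1.6) Lemma.** *Every $t\in\mathfrak C$ is nondegenerate, and $w(t)\ne0$.*

*Proof.* Normalize $P$ by requiring its coefficient of $u^\ell$ to be zero. Its leading coefficient is $1/(n-2\ell+1)$. Then (1.4) is a system of $n$ equations for the $n$ remaining coefficients of $P$ and $Q$.

Give weight $j$ to the coefficients of $u^{\ell-j}$ in $Q$ and of $u^{n-\ell+1-j}$ in $P$. The coefficient of $u^{n-k}$ in (1.4) has weighted degree at most $k$. By the weighted Bezout inequality, the sum of the multiplicities of isolated solutions is at most
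$$\frac{n!\,(n-2\ell+1)}{\ell!\,(n-\ell+1)!}=\binom n\ell-\binom n{\ell-1}.$$
By Theorem 1.1, all solutions have multiplicity one.

If $t$ were degenerate, it would have a nontrivial deformation over $\mathbb C[\epsilon]/(\epsilon^2)$ satisfying (1.1). The partial fraction construction in Lemma 1.5 works over this ring and would give a nontrivial deformation of $(Q,P)$. This is impossible, so $t$ is nondegenerate. By [TV, Theorem 2.2 b)], an admissible offdiagonal solution with $w(t)=0$ is degenerate. Hence $w(t)\ne0$. $\square$

*Proof of Theorem 1.3, given Theorem 1.2.* Claim a) is Lemma 1.6. Claim b) follows from Theorems 1.1 and 1.2 and Lemma 1.5. For $t\in\mathfrak C$, the vector $w(t)$ is a nonzero multiple of the corresponding $v_Q$, which gives c). $\square$

## 2. The difference equation near the imaginary axis

For $t\in\mathbb C$ set $\|t\|=\max(|t+\frac12|,|t-\frac12|)$. Then $\|t\|\ge\frac12$ and $|t|\le\|t\|\le|t|+\frac12$. For a monic polynomial $Q$ with roots $t_1,\dots,t_\ell$ set
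$$\hat Q(u)=\prod_{a=1}^\ell\frac{u-t_a}{\|t_a\|}.$$
Since $|u-t|\le(2|u|+1)\|t\|$, we have

$$|\hat Q(u)|\le9^\ell\qquad\text{for }|u|\le4. \tag{2.1}$$

**(2.1) Lemma.** *Let $F$ be holomorphic near the disc $|u-u_1|\le\frac1{20}$, and let $|u_1+s_i|\le4$ for $i=1,\dots,N$. Then*
$$|F(u_1)|\le100^{N\ell}\max_{|u-u_1|=1/20}\Bigl|F(u)\prod_{i=1}^N\hat Q(u+s_i)\Bigr|.$$

*Proof.* The mean of $\log|u+s_i-t|$ over the circle is $\log\rho$, where $\rho=\max(\frac1{20},|u_1+s_i-t|)$. We have $\|t\|\le\rho+4.5\le100\rho$. So the mean of $\log|\hat Q(u+s_i)|$ is at least $-\ell\log100$. It remains to use that $\log|F(u_1)|$ does not exceed the mean of $\log|F|$. $\square$

**(2.2) Lemma.** *Let $Q$ be a Baxter polynomial and $n\ge1000\,\ell$. Assume that one of the following holds:*

a) $k=1$, $u_0=0$;

b) $k=2$, $|u_0|\le2.1$, $|\operatorname{Re}u_0|\le\frac1{20}$, $|\hat Q(u_0+1)|\ge e^{-5\ell}$;

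c) $k=3$, $u_0=0$, $|\hat Q(\frac32)|\ge e^{-5\ell}$.

*Then $\Phi_k$ is regular and nonzero at $u_0$, and $|\Phi_k'(u_0)/\Phi_k(u_0)|\le181\,\ell$.*

The function $\Phi_k$ may have many zeros and poles near $u_0$. The proof shows that they cancel up to an exponentially small error.

*Proof.* Set $W_k(u)=P(u+\frac k2)Q(u-\frac k2)-P(u-\frac k2)Q(u+\frac k2)$, so that $W_1(u)=u^n$. Summing (1.5) we get

$$W_k(u)=Q(u+\tfrac k2)Q(u-\tfrac k2)\sum_j\frac{(u+j)^n}{Q(u+j+\frac12)Q(u+j-\frac12)}, \tag{2.2}$$

where $j$ runs from $-\frac{k-1}2$ to $\frac{k-1}2$ with step $1$. Set
$$X_\pm(u)=\frac{W_{k+1}(u\pm\frac12)}{(u\pm\frac{k+1}2)^n},\qquad Y_\pm(u)=\frac{W_k(u)}{(u\pm\frac{k+1}2)^n}.$$
Expanding $W_{k+1}$ and $W_k$ and using (1.4), we obtain

$$X_\pm(u)\,Q(u\pm\tfrac k2)=Q(u\mp\tfrac k2)+Y_\pm(u)\,Q\bigl(u\pm(\tfrac k2+1)\bigr). \tag{2.3}$$

Both (2.2) and (2.3) remain true with $\hat Q$ in place of $Q$.

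Let $D_i$ be the closed disc of radius $i/20$ about $u_0$. The functions $X_\pm,Y_\pm$ are holomorphic near $D_4$. For $u\in D_4$, all arguments of $\hat Q$ below have modulus at most $4$.

First we estimate $Y_\pm$. For $u\in D_4$ and every $j$ in (2.2),
$$|u+j|^2\le\tfrac67\,\bigl|u\pm\tfrac{k+1}2\bigr|^2.$$
For $k=2$ this follows from $|\operatorname{Re}u|\le\frac14$ and $|\operatorname{Im}u|\le2.3$. For $k=1,3$ it follows from $|u|\le\frac15$. Also, $(6/7)^{n/2}\le e^{-70\ell}$.

Multiply (2.2) by the $k-1$ factors $\hat Q(u+s)$, $s=-\frac k2+1,\dots,\frac k2-1$. Each of the $k$ terms becomes $(u+j)^n$ times a product of $k-1$ values of $\hat Q$. By (2.1) and Lemma 2.1,

$$|Y_\pm|\le3\cdot900^{2\ell}e^{-70\ell}\le e^{-55\ell}\qquad\text{on }D_3. \tag{2.4}$$

Next we estimate $X_\pm$. By (2.3), (2.4) and Lemma 2.1,
$$|X_\pm|\le2\cdot900^\ell\le e^{8\ell}\qquad\text{on }D_2.$$
Multiplying the two identities (2.3), we find that on $D_3$
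$$\bigl|(X_+X_--1)\,\hat Q(u+\tfrac k2)\hat Q(u-\tfrac k2)\bigr|\le3\cdot81^\ell e^{-55\ell}.$$By Lemma 2.1, $|X_+X_--1|\le e^{-40\ell}<\frac12$ on $D_2$. Hence
$$e^{-9\ell}\le|X_+|\le e^{8\ell}\qquad\text{on }D_2.$$
So $\log|X_+|$ is harmonic and bounded by $9\ell$ on a disc of radius $\frac1{10}$. By the Poisson formula,

$$|X_+'(u_0)/X_+(u_0)|\le180\,\ell. \tag{2.5}$$

Finally, (2.3) can be written as
$$\Phi_k=X_+\cdot(1-g),\qquad g(u)=\frac{G(u)}{\hat Q(u+\frac k2)},\qquad G(u)=\frac{Y_+(u)\,\hat Q(u+\frac k2+1)}{X_+(u)}.$$
In case a), $Y_+(u)=u^n/(u+1)^n$. So $g$ vanishes at $0$ to order at least $n-\ell\ge2$, and the claim follows from (2.5).

In cases b) and c) we use the bound $|G|\le e^{-43\ell}$ on $D_2$. Together with the assumption on $\hat Q$ and the Cauchy estimates for $G'$ and $\hat Q'$, it gives
$$|g(u_0)|\le e^{-38\ell},\qquad|g'(u_0)|\le10\,e^{-38\ell}+10\cdot9^\ell e^{-33\ell}\le20\,e^{-30\ell}.$$
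Thus $|g'/(1-g)|\le1$ at $u_0$, and the claim again follows from (2.5). $\square$

## 3. Heights of the Bethe roots

Equation (1.4) has rational coefficients, so the automorphisms of $\mathbb C$ permute the Baxter polynomials of degree $\ell$. These form a finite set, and therefore their roots are algebraic numbers.

Fix a Baxter polynomial $Q$ and a number field $K$ containing its roots $t_1,\dots,t_\ell$. For every embedding $\sigma:K\to\mathbb C$, the conjugate $Q^\sigma$ is a Baxter polynomial. It has the roots $\sigma(t_a)$ with the same multiplicities.

For a place $v$ of $K$, let $|\cdot|_v$ be the absolute value extending the usual or the $p$-adic one on $\mathbb Q$. Set $d_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Then $\sum_{v|\infty}d_v=1$, and the product formula $\sum_vd_v\log|x|_v=0$ holds for all nonzero $x\in K$; see [BG]. For $t\in K$ set
$$\|t\|_v=\max\bigl(|t+\tfrac12|_v,\,|t-\tfrac12|_v\bigr),\qquad\operatorname{ht}(t)=\sum_vd_v\log\|t\|_v.$$
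This is the Weil height of the point $(t+\frac12:t-\frac12)$ of the projective line. In particular, $\operatorname{ht}(\pm\frac12)=0$. At finite places $\|t\|_v\ge1$, since the two coordinates differ by $1$.

The identity
$$t-s+1=(t+\tfrac12)(s+\tfrac12)-2(t+\tfrac12)(s-\tfrac12)+(t-\tfrac12)(s-\tfrac12),$$
together with the same identity with $t$ and $s$ exchanged, shows that

$$|t-s\pm1|_v\le c_v\|t\|_v\|s\|_v, \tag{3.1}$$

where $c_v=4$ at infinite places and $c_v=1$ at finite places. Set $H=\max_a\operatorname{ht}(t_a)$.

**(3.1) Lemma.** *If $n>2\ell$, then $H\le\ell\log4/(n-2\ell)$.*

*Proof.* Let $t\ne\pm\frac12$ be a root. By Lemma 1.4 a), $Q(t\pm1)\ne0$. By (1.3),

$$\Bigl(\frac{t+\frac12}{t-\frac12}\Bigr)^n=-\frac{Q(t+1)}{Q(t-1)}. \tag{3.2}$$

The product formula and (3.1) give
$$n\operatorname{ht}(t)=\sum_vd_v\log\max\bigl(|Q(t+1)|_v,|Q(t-1)|_v\bigr)\le\ell\,(\log4+2H).$$
For the roots $\pm\frac12$ the resulting inequality is trivial. Hence $nH\le\ell(\log4+2H)$. $\square$

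**(3.2) Lemma.** *Let $n\ge1000\,\ell$ and let $t$ be a root of $Q$.*

a) *If $t\ne\pm\frac12$, then after replacing $Q$ and $t$ by suitable conjugates we have*
$$\|t\|<2.01,\qquad|\operatorname{Re}t|<\tfrac1{20},\qquad|\hat Q(t\pm1)|\ge e^{-5\ell}.$$

b) *If $t=\frac12$, then after replacing $Q$ by a suitable conjugate we have $|\hat Q(\frac32)|\ge e^{-5\ell}$.*

*Proof.* By Lemma 3.1, $H<0.0014$. Set $\mu=\sum_{v|\infty}d_v\log\|t\|_v$. The finite places contribute nonnegative terms to the height, so $\mu\le H$.

For an infinite place $v$, and a sign such that $Q(t\pm1)\ne0$, set
$$A_v^\pm=\frac1\ell\sum_{b=1}^\ell\log\frac{|t\pm1-t_b|_v}{\|t_b\|_v}.$$
This is the value of $\ell^{-1}\log|\hat Q(t\pm1)|$ for the conjugate corresponding to $v$. By (3.1),

$$A_v^\pm\le\log(4\|t\|_v). \tag{3.3}$$

Apply the product formula to $Q(t\pm1)$ and use (3.1) at the finite places. We get
$$0\le\ell\sum_{v|\infty}d_vA_v^\pm+\ell\bigl(\operatorname{ht}(t)-\mu\bigr)+\sum_b\operatorname{ht}(t_b),$$
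and hence

$$\sum_{v|\infty}d_vA_v^\pm\ge\mu-2H. \tag{3.4}$$

If $t=\frac12$, then $\mu=0$, and $Q(\frac32)\ne0$ by Lemma 1.4 a). So $A_v^+\ge-2H>-5$ for some $v$. This proves b).

Let $t\ne\pm\frac12$. Then both signs are allowed. By (3.4), the average of $3\log\|t\|_v-\frac12(A_v^++A_v^-)$ over the infinite places is at most $2\mu+2H\le4H$. Choose a place at which

$$3\log\|t\|_v-\tfrac12(A_v^++A_v^-)\le4H, \tag{3.5}$$

pass to the corresponding conjugate, and drop the index $v$.

By (3.3) and (3.5), $2\log\|t\|\le\log4+4H$, so $\|t\|<2.01$. The same two inequalities and $\|t\|\ge\frac12$ give
$$A^\pm\ge5\log\|t\|-\log4-8H\ge-7\log2-8H>-5.$$

It remains to bound $\operatorname{Re}t$. Set $y=(t+\frac12)/(t-\frac12)$. By (3.2),
$$\bigl|\log|y|\bigr|=\frac\ell n\,|A^+-A^-|\le\frac{5+\log8.04}{1000}<0.008.$$
Therefore
$$2|\operatorname{Re}t|=\Bigl||t+\tfrac12|^2-|t-\tfrac12|^2\Bigr|\le2\|t\|^2\bigl|\log|y|\bigr|<0.1.\qquad\square$$

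*Proof of Theorem 1.2.* Suppose that $t\ne\pm\frac12$ is a multiple root of $Q$. Pass to the conjugate given by Lemma 3.2 a). By Lemma 2.2 b) with $u_0=t$,
$$|\Phi_2'(t)/\Phi_2(t)|\le181\,\ell.$$
On the other hand, Lemma 1.4 c) gives
$$|\Phi_2'(t)/\Phi_2(t)|=\frac n{|t^2-\frac14|}\ge\frac n{\|t\|^2}>246\,\ell.$$
This is a contradiction.

Suppose now that $\frac12$ or $-\frac12$ is a multiple root. By Lemma 1.4 b), both are. Pass to the conjugate given by Lemma 3.2 b). Then Lemma 1.4 d) and Lemma 2.2 a), c) give $2n\le362\,\ell$, which is again a contradiction. $\square$

*Remark.* The constant $1000$ is not optimal. However, the bound in Lemma 3.1 degenerates as $\ell$ approaches $n/2$, so better constants alone would not give the full conjecture.

## 4. Bases of Bethe vectors in twisted and anisotropic chains

In this section $\ell$ is any integer from $0$ to $n$. Consider the homogeneous XXZ chain with Hamiltonian
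$$\sum_{m=1}^n\bigl(e_mf_{m+1}+f_me_{m+1}+2\Delta(h_mh_{m+1}-\tfrac14)\bigr).$$
On the coordinates $\psi(m_1,\dots,m_\ell)$ of a vector in $V_{[\ell]}$ we impose the twisted boundary condition
$$\psi(m_2,\dots,m_\ell,m_1+n)=\kappa\,\psi(m_1,\dots,m_\ell).$$

Set $s(y,y')=1+yy'-2\Delta y$. The Bethe ansatz equations and the Bethe vector have the classical form [B], [YY]:

$$y_a^n\prod_{b\ne a}s(y_b,y_a)=(-1)^{\ell-1}\kappa\prod_{b\ne a}s(y_a,y_b),\qquad a=1,\dots,\ell, \tag{4.1}$$

$$\psi_y(m_1,\dots,m_\ell)=\sum_{\sigma\in S_\ell}\operatorname{sgn}\sigma\prod_{a<b}s(y_{\sigma a},y_{\sigma b})\prod_ay_{\sigma a}^{m_a}. \tag{4.2}$$

Call a solution *regular* if the $y_a$ are nonzero and distinct, and $s(y_a,y_b)\ne0$ for $a\ne b$. For $\Delta=1$, the substitution $y_a=(t_a+\frac12)/(t_a-\frac12)$ identifies regular solutions having no coordinate equal to $1$ with admissible offdiagonal solutions to (1.1). It makes $\psi_y$ a nonzero multiple of the expression (1.2).

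**(4.1) Theorem.** *Let $\Delta$ and $\kappa$ belong to a number field $K\subset\mathbb C$. Assume that $K$ has a finite place $v$ such that*
$$|2\Delta|_v<1,\qquad|n|_v=|\kappa|_v=|\kappa^2-(-1)^n|_v=1.$$
*Then for every $\ell$, system (4.1) has $\binom n\ell$ nondegenerate regular solutions whose Bethe vectors form a base in $V_{[\ell]}$.*

Deformation from the free fermion point $\Delta=0$ is a classical device, cf. [YY]. Here we perform it $v$-adically, where the disc of convergence does not shrink as $n$ grows.

*Proof.* Enlarge $K$ so that it contains the roots $\zeta_1,\dots,\zeta_n$ of the equation $\zeta^n=(-1)^{\ell-1}\kappa$, and extend $v$. Let $\mathcal O$ be the ring of integers of the completion $K_v$. Congruences below are modulo its maximal ideal.

Since $n$ and $\kappa$ are units, the $\zeta_i$ are units with distinct residues. Each $1+\zeta_i\zeta_j$ is also a unit, because otherwise $\kappa^2=(\zeta_i\zeta_j)^n\equiv(-1)^n$.

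We have $s(y,y')\equiv1+yy'$, which is symmetric. So (4.1) reduces to
$$\bigl(y_a^n-(-1)^{\ell-1}\kappa\bigr)\prod_{b\ne a}(1+y_ay_b)\equiv0,\qquad a=1,\dots,\ell.$$
For each subset $I=\{i_1<\dots<i_\ell\}$ of $\{1,\dots,n\}$, the point $y_a=\zeta_{i_a}$ solves the reduced system. The Jacobian matrix at this point is congruent to a diagonal matrix with unit entries. By Hensel's lemma, the point lifts to a solution $y^I\in\mathcal O^\ell$ of (4.1), which is nondegenerate and regular.

By (4.2),
$$\psi_{y^I}(m_1,\dots,m_\ell)\equiv\prod_{a<b}(1+\zeta_{i_a}\zeta_{i_b})\cdot\det\bigl[\zeta_{i_a}^{m_b}\bigr]_{a,b=1}^\ell.$$
Up to unit factors in the rows, the matrix of these coordinates is congruent to the $\ell$-th exterior power of the matrix $[\zeta_i^m]_{i,m=1}^n$. The latter has unit determinant by the Vandermonde formula. Hence the vectors $\psi_{y^I}$ are linearly independent.

The solutions $y^I$ are isolated, so their coordinates generate a finite extension of $K$. Embed it into $\mathbb C$ over $K$. All the equations and nonvanishing conditions above are preserved. $\square$

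**(4.2) Corollary.** *Let $n$ be odd and $\ell$ be arbitrary.*

a) *Let $\Delta=1$, and let $\kappa$ be a root of unity whose order is not a power of $2$. Then all admissible offdiagonal solutions to (1.1) are nondegenerate, $\#\mathfrak C=\binom n\ell$, and the Bethe vectors form a base in $V_{[\ell]}$.*

b) *Let $\kappa=1$, and let $\Delta$ be a rational number whose numerator, in lowest terms, is divisible by an odd prime $p\nmid n$. Then Bethe vectors of nondegenerate regular solutions form a base in $V_{[\ell]}$.*

*Proof.* For b), apply Theorem 4.1 at the prime $p$.

For a), take a place over $2$. The assumption on the order of $\kappa$ means that $\kappa\not\equiv1$, so Theorem 4.1 applies. The solutions constructed there satisfy $y_a^n\equiv\kappa$, and hence $y_a\ne1$. They give $\binom n\ell$ nondegenerate elements of $\mathfrak C$ whose Bethe vectors form a base.

It remains to show that $\mathfrak C$ has no other elements. Since $\kappa\ne1$, all offdiagonal solutions are isolated [TV, Lemma 1.4]. So they persist under a small generic deformation of the twist and the inhomogeneities, and admissible ones remain admissible. After such a deformation there are exactly $\binom n\ell$ admissible offdiagonal solutions up to permutations [TV, Theorem 1.2]. $\square$

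*Remark.* For $\Delta=\kappa=1$ and odd $n$, the $2$-adic argument breaks down at subsets containing two mutually inverse residues. Subsets avoiding such pairs and the residue $1$ still lift, and they give $2^\ell\binom{(n-1)/2}{\ell}$ elements of $\mathfrak C$ for every $\ell$. Theorem 1.2 does not depend on this reduction.
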